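# Global Exponential Observers for Monocular Visual-Inertial Navigation with Unknown Landmarks and IMU Biases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a rigid body that observes unknown landmarks with a single camera, and whose gyro and accelerometer both have unknown constant biases. We immerse this system, without approximation, in a finite-dimensional linear time-varying system whose matrices are computed from the measurements. The only requirement on the shape of the scene is that no cubic curve passes close to all the image points. Ten landmarks suffice, and they may be coplanar. The linear system is uniformly observable if and only if the motion satisfies two explicit excitation conditions. When they hold, a Riccati observer recovers the velocity, the gravity vector, the landmarks and both biases with global exponential stability. When they fail, no estimator can be both uniformly convergent and robust to noise. A hybrid version needs only sampled bearings, and it converges globally and exponentially to the exact state at every sufficiently high frame rate.

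## I. Introduction

A camera and an inertial measurement unit (IMU) form the standard sensor suite for navigation without satellite positioning. In most applications the landmarks are unknown, and the biases of both inertial sensors must be estimated online. The estimators in common use [1]–[3] linearize the model and depend on a good initial guess. This paper gives an observer for this problem that converges from every initial estimate, and determines the motions along which such convergence is possible.

### A. Motivation and Prior Literature

Wang, Berkane and Tayebi [4] obtained an almost globally stable observer from the bearings of known landmarks and an unbiased IMU. They added auxiliary states that make the translational error dynamics linear time-varying (LTV), and left bias estimation for future work. The tutorial [5] lists two open problems: global stability with a biased IMU and monocular vision, and strong stability guarantees when the map is unknown. Bias estimation with almost global convergence is still described as open in the 2026 tutorial [6].

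For an unbiased IMU, unknown landmarks can now be handled with global or almost global guarantees, using bearings [7], [8] or bearings and optical flow [9], [10]. An accelerometer bias enters linearly and is treated in [11]. The gyro bias is the obstacle, because it multiplies the unknown states. Both biases are estimated globally in [12], but from three-dimensional position measurements of known landmarks. The immersion method of [13] becomes semi-global when biases are included. The closest result for the problem considered here is that of Abi, Boughellaba, Wang and Tayebi [10]. It gives local exponential stability under a Gramian condition evaluated along the estimated trajectory.

The observability of visual-inertial systems, including the roles of acceleration and rotation, has been studied in [14]–[16]. In practice the gyro bias is initialized from a visual reconstruction [2] or by nonconvex minimization of epipolar residuals [17]. Linear algorithms recover the angular velocity from optical flow [18], [19], but they degenerate on planes and on certain quadrics. On these surfaces a flow field can have several interpretations [20], [21], and some configurations remain ambiguous over many views [22]. A global observer must exclude every false interpretation that could persist in time.

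### B. Contributions and Organization of the Paper

1. We give an exact LTV model of monocular visual-inertial navigation with unknown landmarks and both biases (Proposition 1). It yields a globally exponentially stable observer that is robust to small noise (Theorem 1). To our knowledge, this is the first observer with global exponential stability for this problem. It requires no bound on the biases, no root selection and no optimization.
2. We prove that a false gyro bias cannot persist along any bounded motion if the image points stay away from cubic curves (Theorem 2). Consequently the gyro bias is obtained exactly, in finite time, whenever the camera keeps translating (Theorem 3).
3. We give necessary and sufficient conditions on the motion for uniform observability. Their necessity applies to every estimator (Theorem 4).
4. We remove the need for optical flow and for continuous vision (Theorem 5).

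Several ingredients are borrowed. Immersion in linear systems is classical [23]. Eliminating the translation by determinants, and solving the resulting equations with multiplication matrices, come from minimal solvers in computer vision and computer algebra [24]–[26]. Our second family of constraints is a filtered form of the constraint for line features [27]. The filter that accumulates the constraints is a dynamic analogue of Shemesh's test for common eigenvectors [28], and the hybrid design uses inter-sample prediction in the spirit of [29].

Sections II and III give the preliminaries and the problem. Section IV presents the observer and its analysis, Section V treats intermittent measurements, and Section VI gives an example. The proofs are in the Appendix.

## II. Preliminary Material

### A. Notations and Definitions

The standard basis vectors are $e_k$, and $\otimes$ is the Kronecker product. We write $\|\cdot\|$ for the Euclidean norm and its induced norm, and $\|\cdot\|_F$ for the Frobenius norm. For three-dimensional vectors, $x^\times y=x\times y$ and $[x,y,z]=x\cdot(y\times z)$. For $x\in\mathbb S^2$, $\pi(x)=I_3-xx^\top$. A *form* is a homogeneous polynomial in three variables.

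Some arguments use complex numbers, or dual numbers $r+\varepsilon s$ with $r,s\in\mathbb R$ and $\varepsilon^2=0$. The dot product is always bilinear. A real polynomial vanishes at $b+\varepsilon\delta$ exactly when both it and its derivative in the direction $\delta$ vanish at $b$.

**Definition 1.** Let $\Phi$ be the transition matrix of $A(t)$. The pair $(A,C)$ is *uniformly observable* if there are $T_o,\mu_o>0$ such that
$$\int_t^{t+T_o}\Phi(\tau,t)^\top C(\tau)^\top C(\tau)\Phi(\tau,t)\,d\tau\ge\mu_oI\qquad\forall t\ge0.\tag{1}$$

We use the following standard result [30], [31].

**Lemma 1.** Let $(A,C)$ be bounded, piecewise continuous and uniformly observable. Let $P(0)$, $Q$ and $V$ be constant positive definite matrices. Then the solution of
$$\dot P=AP+PA^\top-PC^\top QCP+V\tag{2}$$
is bounded and uniformly positive definite, and $\dot z=(A-PC^\top QC)z$ is uniformly exponentially stable. The constants depend only on $P(0),Q,V,T_o,\mu_o$ and the bounds on $A$ and $C$.

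## III. Problem Formulation

### A. Kinematic Model

The attitude $R\in SO(3)$, position $p$ and velocity $v$ of the body satisfy
$$\dot R=R\omega^\times,\qquad \dot p=v,\qquad \dot v=g+Ra.\tag{3}$$
Here $\omega$ and $a$ are the angular velocity and specific force in the body frame, and $g$ is gravity. The camera is calibrated, and its centre is $c=p+Rp_c$ with $p_c$ known. It observes fixed landmarks $p_1,\dots,p_N$. The measurements, expressed in the body frame, are
$$\omega_m=\omega+b,\qquad a_m=a+b_a,\qquad y_i=\frac{R^\top(p_i-c)}{\|p_i-c\|}.\tag{4}$$
The constants $b$, $b_a$, $g$ and $p_i$ are all unknown. In Section IV the optical flow $\dot y_i$ is also measured, as in [9], [10]. It is not used in Section V.

**Assumption 1.** For some $L\ge1$, the norms of $\omega,\dot\omega,a,v,g,b,b_a,p_c$ are at most $L$, the functions $\dot\omega$ and $a$ are $L$-Lipschitz, and $1/L\le\|p_i-c\|\le L$ for all $i$.

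**Assumption 2.** For every real cubic form $\varphi$ and all $t$,
$$\sum_{i=1}^N\varphi(y_i(t))^2\ge L^{-1}\max_{\mathbb S^2}\varphi^2 .$$

Assumption 2 says, uniformly in time, that the image points do not lie on a cubic curve. Ten generic image points have this property. It can be checked on each image by computing a singular value, and it does not involve the depths.

### B. Estimation Problem

The measurements do not depend on the choice of inertial frame. We therefore estimate $p_i^B=R^\top(p_i-p)$, $v^B=R^\top v$, $g^B=R^\top g$ and the biases. They satisfy
$$\begin{aligned}\dot p_i^B&=-(\omega_m-b)\times p_i^B-v^B,\\ \dot v^B&=-(\omega_m-b)\times v^B+g^B+a_m-b_a,\\ \dot g^B&=-(\omega_m-b)\times g^B,\qquad \dot b_a=\dot b=0,\end{aligned}\tag{5}$$
together with $\pi(y_i)(p_i^B-p_c)=0$. Let $\chi$ denote the state of (5), and put
$$\xi=(1,p_1^B,\dots,p_N^B,v^B,g^B,b_a)\in\mathbb R^{3N+10}.$$
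Multiplying $a_m$ and $p_c$ by the first entry of $\xi$, we can write these equations as
$$\dot\xi=\Big(F_0(t)+\sum_{k=1}^3b_kF_k\Big)\xi,\qquad C_0(t)\xi=0,\tag{6}$$
where $F_0$ and $C_0$ are measured and $F_k=\operatorname{blkdiag}(0,I_{N+2}\otimes e_k^\times,0_3)$.

**Remark 1.** The pose follows from $\chi$. Suppose that $p_1,p_2,p_3$ are not aligned, and let $d_j=p_{j+1}^B-p_1^B$. The matrix with columns $d_1,d_2,d_1\times d_2$ equals $R^\top$ times a constant invertible matrix, and $p=p_1-Rp_1^B$. Exponential convergence of an estimate of $\chi$ thus gives exponential convergence of the pose in a frame fixed to the scene. If these three landmarks are known, as in [4], it gives the inertial pose.

### C. Objectives

We seek an observer for $\chi$ with globally exponentially stable error dynamics, the exact conditions on the motion under which this can be achieved, and a version that uses only sampled bearings.

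## IV. An Observer Using Continuous Vision-Based Measurements

### A. Observer Design

Adding the products $b_k\xi$ to the state of (6) creates the products $b_kb_l\xi$, and so on without end. We close this chain by using the image to express the cubic monomials of $b$ through those of lower degree.

Let $\beta$ be a variable standing for the gyro bias. Let $m(\beta)\in\mathbb R^{20}$ list its monomials of degree at most three in order of degree, starting with $1,\beta_1,\beta_2,\beta_3$. Let $\bar m(\beta)\in\mathbb R^{10}$ list those of degree at most two. Define constant $10\times20$ selection matrices by
$$S_0m(\beta)=\bar m(\beta),\qquad S_km(\beta)=\beta_k\bar m(\beta),\quad k=1,2,3.$$
For a vector signal $z$, write $D_\beta z=\dot z+(\omega_m-\beta)\times z$. Note that $RD_bz=\frac{d}{dt}(Rz)$.

**1) Epipolar constraints.** The vectors $q_i(\beta)=y_i\times D_\beta y_i$ are affine in $\beta$. Since $Rq_i(b)=\dot c\times(p_i-c)/\|p_i-c\|^2$, the cubic polynomials
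$$[q_i(\beta),q_j(\beta),q_l(\beta)],\qquad i<j<l,\tag{7}$$
vanish at $\beta=b$. Stack them as $G(t)m(\beta)$, and split $G=(G_0\ \ G_1)$ into two blocks of ten columns.

**Lemma 2.** Under Assumption 2, $G_1^\top G_1$ is uniformly positive definite.

*Proof.* See Appendix A.

We may therefore define
$$E=\begin{pmatrix}I_{10}\\-(G_1^\top G_1)^{-1}G_1^\top G_0\end{pmatrix},\tag{8}$$
$$M_k=ES_k,\qquad \bar M_k=S_kE,\qquad k=1,2,3.\tag{9}$$
Any real, complex or dual root $\beta$ of (7) satisfies $m(\beta)=E\bar m(\beta)$. Hence
$$M_km(\beta)=\beta_km(\beta),\qquad \bar M_k\bar m(\beta)=\beta_k\bar m(\beta).\tag{10}$$
Multiplication by the unknown $b_k$ has become multiplication by a measured matrix. This holds for every motion, including hovering.

**2) Line constraints.** The polynomials (7) may have a false root that stays constant in time, for example during steady flight over a plane. To remove it, we use the fact that the line through two landmarks is fixed. Choose $\lambda_0>0$ and put $\lambda(t)=\lambda_0+3\|E(t)\|^2$. For $i<j$, let $\nu_{ij}=y_i\times y_j$, and let $Z_{ij}\in\mathbb R^{3\times10}$ solve
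$$\dot Z_{ij}=-\lambda Z_{ij}-\omega_m^\times Z_{ij}+\sum_{k=1}^3e_k^\times Z_{ij}\bar M_k+\nu_{ij}e_1^\top,\qquad Z_{ij}(0)=0.\tag{11}$$
The second family of cubic polynomials is
$$[\nu_{ij},\,D_\beta\nu_{ij},\,Z_{ij}\bar m(\beta)].\tag{12}$$

**3) Accumulation.** Let $H(t)$ be the matrix with 20 columns obtained by stacking $G$, the coefficient rows of (12), and the matrices $(\bar M_k\bar M_l-\bar M_l\bar M_k)S_0$ for $k<l$. Let $W\in\mathbb R^{20\times20}$ solve
$$\dot W=-\lambda W+H^\top H+\sum_{k=1}^3M_k^\top WM_k,\qquad W(0)=0.\tag{13}$$
Without its last term, this filter would store only linear combinations of past constraints. The last term also stores their polynomial multiples, without increasing the dimension.

**4) Observer.** Define
$$A=I_{10}\otimes F_0+\sum_{k=1}^3\bar M_k\otimes F_k,\qquad C=\begin{pmatrix}e_1^\top\\ I_{10}\otimes C_0\\ (WE)\otimes I_{3N+10}\end{pmatrix}.\tag{14}$$
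With $P$ given by (2), the observer is
$$\dot{\hat X}=A\hat X+PC^\top Q\,(e_1-C\hat X).\tag{15}$$
It estimates $X=\bar m(b)\otimes\xi$. Every entry of $\chi$ is an entry of $X$, so the estimate $\hat\chi$ is read directly from $\hat X$. The design does not use $L$.

### B. Error Dynamics and Stability Analysis

**Proposition 1.** Under Assumptions 1 and 2, the matrices $Z_{ij},W,A,C$ are bounded in terms of $N,L,\lambda_0$. Moreover $W\ge0$, $Wm(b)=0$, and
$$\dot X=A(t)X,\qquad C(t)X=e_1.\tag{16}$$

*Proof.* See Appendix A.

The error $\tilde X=X-\hat X$ therefore obeys the linear equation $\dot{\tilde X}=(A-PC^\top QC)\tilde X$, whose coefficients do not depend on the estimate.

**Theorem 1.** Let Assumptions 1 and 2 hold, and let the pair (14) be uniformly observable. There are $k_1,\lambda_1,\eta_0>0$ such that the following hold for every $\hat X(0)$.

i) With exact measurements, $\|\tilde X(t)\|\le k_1e^{-\lambda_1(t-\tau)}\|\tilde X(\tau)\|$ for $t\ge\tau\ge0$.

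ii) Suppose that the signals $(\omega_m,a_m,y_i,\dot y_i)$ are supplied with an arbitrary piecewise continuous additive error of norm $\eta(t)\le\eta_0$. Then
$$\|\tilde X(t)\|\le k_1e^{-\lambda_1t}\|\tilde X(0)\|+k_1\sup_{0\le\tau\le t}e^{-\lambda_1(t-\tau)}\eta(\tau).\tag{17}$$

The constants depend only on $N,L,T_o,\mu_o$ and the design parameters $\lambda_0,P(0),Q,V$.

*Proof.* See Appendix B.

### C. Observability Analysis

Enlarging a state usually strengthens the conditions needed for observability. We show that nothing is lost here. The main step is a rigidity theorem. It has to cover complex roots and multiple roots, since a linear filter cannot tell them apart from real ambiguities.

**Theorem 2.** Let Assumptions 1 and 2 hold on an unbounded open interval $\mathcal J$. Let $\beta$ be constant, and suppose that one of the following holds:

- *Complex case:* $\beta\in\mathbb C^3$.
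- *Dual case:* $\beta=b+\varepsilon\delta$ with $\delta\in\mathbb R^3$, and $c$ is not constant on $\mathcal J$.

If, on $\mathcal J$ and for all indices,
$$[q_i(\beta),q_j(\beta),q_l(\beta)]=0,\qquad[\nu_{ij},D_\beta\nu_{ij},D_\beta^2\nu_{ij}]=0,\tag{18}$$
then $\beta=b$.

*Proof.* See Appendix C.

**Theorem 3.** Let Assumptions 1 and 2 hold. Suppose that, for some $T,\mu>0$,
$$\max_{\tau\in[t,t+T]}\|c(\tau)-c(t)\|\ge\mu\qquad\forall t\ge0.\tag{19}$$
Then there are $T_0,\mu_0>0$, depending only on $N,L,T,\mu,\lambda_0$, such that the second smallest eigenvalue of $W(t)$ is at least $\mu_0$ for all $t\ge T_0$. In particular,
$$m(b)=(W(t)+e_1e_1^\top)^{-1}e_1\qquad\forall t\ge T_0.\tag{20}$$

*Proof.* See Appendix D.

**Remark 2.** Formula (20) gives the exact gyro bias from a $20\times20$ linear system. It uses no accelerometer and requires no rotation. It can be placed in front of observers that assume an unbiased gyro, such as those of [4] and [7]–[11].

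For the full state we need two conditions. Each asks for constants $T,\mu>0$ such that the stated inequality holds for all $t\ge0$.

**(E1)** For every $i$,
$$\int_t^{t+T}\pi(Ry_i)\,d\tau\ge\mu I_3 .$$

**(E2)** For all $s\in\mathbb R$ and $\alpha,d\in\mathbb R^3$,
$$\int_t^{t+T}\|s\ddot c-\alpha+Rd\|^2\,d\tau\ge\mu\,(s^2+\|\alpha\|^2+\|d\|^2).$$

Condition (E1) is the parallax condition of [7]. Condition (E2) says that a change of scale, a change of gravity and a change of accelerometer bias cannot compensate each other.

**Theorem 4.** Under Assumptions 1 and 2, the pair (14) is uniformly observable if and only if (E1) and (E2) hold. More precisely:

i) If both hold, then (1) holds with constants depending only on $N,L,T,\mu,\lambda_0$. The observer (15) is then globally exponentially stable and satisfies (17).

ii) If one fails, then for all $T',\eta>0$ there are a time window of length $T'$ and a second solution of (3), (4), with its own unknown constants, such that the following holds throughout the window. The two sets of signals $(\omega_m,a_m,y_i,\dot y_i)$ differ by at most $\eta$, while the two states $\chi$ differ by at least $1/(2L)$.

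*Proof.* See Appendix E.

In case ii), start any estimator at the beginning of the window. Data with noise at most $\eta$ can come from either solution, so its error is at least $1/(4L)$ on one of them. This is true however long the window and however small the noise.

**Remark 3.** The proof of ii) also shows that (E1) and (E2) are necessary for uniform observability of the linearization of (5), with bearing outputs, along the true trajectory. Thus, under Assumptions 1 and 2, the usual hypothesis for local convergence of Kalman-type filters already implies global convergence of (15).

**Remark 4.** The necessity statements refer to the model in which $g$ is unknown. Knowing $\|g\|$ would add one quadratic equation, which can resolve the ambiguity for some motions that violate (E2). We do not use this equation.

## V. Hybrid Observer Using Intermittent Vision-Based Measurements

We now suppose that the IMU is read continuously, that $L$ is known, and that no optical flow is available.

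**Assumption 3.** The bearings are measured only at times $0=t_0<t_1<\cdots$, where $t_q\to\infty$ and $t_{q+1}-t_q\le T_M$.

Plain finite differences would leave a steady error. We interpolate the prediction residual instead, so that the interpolation error vanishes with the estimation error.

Let $\mathcal K_q$ be the set of states for which $v^B,g^B,b_a,b$ have norm at most $L$, and $p_i^B=p_c+r_iy_i(t_q)$ with $r_i\in[1/L,L]$. This set is compact and convex, and it contains $\chi(t_q)$.

**Algorithm 1.** For $q=0,1,\dots$:

1. Let $\bar\chi(t_q)$ be the Euclidean projection of $\hat\chi(t_q)$ on $\mathcal K_q$.
2. Propagate $\bar\chi$ by (5) until the next frame, and output it as the current estimate. Let $\bar y_i$ be the bearings it predicts on $[t_q,t_{q+1}]$.
3. When the next frame arrives, define on this interval
$$y_i'(t)=\bar y_i(t)+\frac{t-t_q}{t_{q+1}-t_q}\big(y_i(t_{q+1})-\bar y_i(t_{q+1})\big).\tag{21}$$
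4. Advance (2), (11), (13) and (15) from $t_q$ to $t_{q+1}$, using the stored IMU signals and $(y_i',\dot y_i')$ in place of $(y_i,\dot y_i)$.

The derivative of $\bar y_i$ comes from (5), so no measurement is differentiated.

**Theorem 5.** Let Assumptions 1–3, (E1) and (E2) hold. There are $T^*,k_2,\lambda_1>0$, depending only on $N,L,T,\mu$ and the design parameters, such that for $T_M\le T^*$ and every $\hat X(0)$,
$$\|\tilde X(t)\|+\|\chi(t)-\bar\chi(t)\|\le k_2e^{-\lambda_1t}\|\tilde X(0)\|\qquad\forall t\ge0.$$

*Proof.* See Appendix F.

## VI. An Example

Take the ten coplanar landmarks $(j,l,0)$, where $j,l$ are nonnegative integers with $j+l\le3$. This is the standard interpolation lattice for cubics, so no cubic curve contains it. Let $p_c=0$ and $c(t)=(\cos t,\sin t,2)$. Let $R(t)$ be any smooth attitude of period $\pi$ whose angular velocity is not confined to one axis.

By periodicity, Assumptions 1 and 2 hold. Condition (E1) holds because the camera does not move on a line. For (E2), it suffices to exclude nontrivial identities $s\ddot c-\alpha+Rd\equiv0$. Comparing the times $t$ and $t+\pi$ gives $s=0$. Then $Rd$ is constant, so $\omega\times d\equiv0$, and hence $d=\alpha=0$.

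Both observers therefore converge globally, although the linear algorithms of [18], [19] are degenerate at every instant on this scene.

## VII. Conclusion

Monocular visual-inertial navigation with unknown landmarks and both IMU biases has an exact finite-dimensional linear model. Under a condition that can be checked in the image, this model is uniformly observable whenever uniform and robust estimation is possible at all. It yields global exponential observers for continuous and for sampled vision.

The analysis assumes a fixed set of tracked landmarks, and we do not claim that ten is the least possible number. The constants $T_0$, $\eta_0$ and $T^*$ come from compactness arguments and are not explicit. The observers have not been evaluated numerically. Such an evaluation, and the treatment of landmarks that enter and leave the image, are the natural next steps.

## Appendix

### A. Proofs of Lemma 2 and Proposition 1

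*Lemma 2.* The linear part of $q_i(\beta)$ is $-\pi(y_i)\beta$. Up to sign, the rows of $G_1$ are therefore the coefficients of the cubic forms $[\pi(y_i)\beta,\pi(y_j)\beta,\pi(y_l)\beta]$.

By Assumption 2, no nonzero quadratic form vanishes at all the $y_i$. Hence the matrices $y_iy_i^\top$ span the symmetric matrices. So do the $\pi(y_i)$, because the map $S\mapsto\operatorname{tr}(S)I_3-S$ is invertible. By multilinearity, the row space of $G_1$ contains
$$[z_1z_1^\top\beta,z_2z_2^\top\beta,z_3z_3^\top\beta]=[z_1,z_2,z_3]\,(z_1\cdot\beta)(z_2\cdot\beta)(z_3\cdot\beta)$$
for all $z_1,z_2,z_3$. Independent triples are dense, so the row space contains every product of three linear forms. Thus $G_1$ has rank ten. The bound is uniform because $G_1$ depends only on the bearings, and the bearings satisfying Assumption 2 form a compact set. ∎

*Proposition 1.* The matrix $E$ is bounded by Lemma 2. We have $\|E\|\ge1$ and $\|M_k\|,\|\bar M_k\|\le\|E\|$, and $\omega_m^\times$ is skew-symmetric. Hence every solution $Y$ of the homogeneous part of (11) or (13) satisfies
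$$\tfrac{d}{dt}\|Y\|_F^2\le-2\lambda_0\|Y\|_F^2.\tag{22}$$
This bounds $Z_{ij}$, then $H$, then $W$, $A$ and $C$. The Picard iterates for $e^{\int\lambda}W$ are positive semidefinite, so $W\ge0$.

Let $\beta$ be a constant root of (7) on an interval, and put $\zeta=Z_{ij}\bar m(\beta)$. By (10) and (11),
$$D_\beta\zeta=-\lambda\zeta+\nu_{ij}.\tag{23}$$
For $\beta=b$ this reads $\frac d{dt}(R\zeta)=-\lambda R\zeta+R\nu_{ij}$, with $\zeta(0)=0$. The vector $R\nu_{ij}$ is always orthogonal to the constant vector $p_i-p_j$. The same is then true of $RD_b\nu_{ij}$ and $R\zeta$, so (12) vanishes at $b$. (If $p_i=p_j$, then $\nu_{ij}=0$.) The commutator rows annihilate $m(b)$ by (10). Thus $Hm(b)=0$.

It follows that $z=Wm(b)$ solves $\dot z=-\lambda z+\sum_kb_kM_k^\top z$ with $z(0)=0$, so $z\equiv0$. Finally, (10) gives
$$AX=\bar m(b)\otimes\Big(F_0+\sum_kb_kF_k\Big)\xi=\dot X,$$
and $CX=e_1$ follows from $C_0\xi=0$ and $WE\bar m(b)=Wm(b)=0$. ∎

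### B. Proof of Theorem 1

Item i) follows from Proposition 1 and Lemma 1.

For ii), mark with a prime the matrices computed from the perturbed signals. By Lemma 2, if $\eta_0$ is small, then $G,E,\lambda,A,C_0$ are bounded Lipschitz functions of the signal values within distance $\eta_0$ of the exact ones. Estimate (22) also holds for the perturbed filters, so $Z'_{ij}$ and $W'$ are bounded.

Take $0<\lambda_1\le\lambda_0/2$, and let $\bar\eta(t)$ be the supremum in (17). For any $\lambda_2\ge2\lambda_1$,
$$\int_0^te^{-\lambda_2(t-\tau)}\bar\eta(\tau)\,d\tau\le\frac{2}{\lambda_2}\bar\eta(t),\tag{24}$$
because $\bar\eta(\tau)\le e^{\lambda_1(t-\tau)}\bar\eta(t)$.

The difference $Z'_{ij}-Z_{ij}$ solves the perturbed filter equation with zero initial value and with a forcing term of size $O(\bar\eta)$. By (22) and (24), it is $O(\bar\eta)$. The same follows for $H'-H$, and then for $W'-W$. Hence
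$$\|A'-A\|+\|C'-C\|=O(\bar\eta),$$
with a constant independent of $\lambda_1$.

For small $\eta_0$, the pair $(A',C')$ therefore satisfies (1) with $\mu_o/2$, and Lemma 1 applies to it. With $K'=P'C'^\top Q$,
$$\dot{\tilde X}=(A'-K'C')\tilde X+(A-A')X-K'(C-C')X.$$
Both $X$ and $K'$ are bounded. Choose $\lambda_1$ to be also at most half the decay rate given by Lemma 1. Variation of constants and (24) yield (17). ∎

### C. Proof of Theorem 2

Write $\beta=b+\iota\delta$, where $\iota=1$ in the complex case and $\iota=\varepsilon$ in the dual case. Suppose that $\delta\ne0$. We first show that all the landmarks off one image line are coplanar. We then exclude this configuration.

#### 1) Setting

Put
$$x_i=p_i-c,\qquad w=\dot c,\qquad\Omega=R\delta,\qquad D=RD_\beta R^\top=\tfrac d{dt}-\iota\Omega^\times,$$
and $f_i=-Dx_i=w+\iota\Omega\times x_i$. The operator $D$ obeys the product rule for cross products. Conditions (18) are preserved when the bearings are multiplied by invertible scalar functions of class $C^2$. So any three of the vectors $x_i\times f_i$ have zero determinant, and
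$$\Delta_{ij}:=[\nu,D\nu,D^2\nu]=0,\qquad\nu=x_i\times x_j .$$

By Assumption 2, no nonzero complex form of degree at most three vanishes at all the $x_i$. For $z\ne0$, the quadratic form
$$\varphi_z(x)=[z,x,\Omega\times x]=(z\cdot\Omega)(x\cdot x)-(z\cdot x)(\Omega\cdot x)$$
is nonzero. Indeed its trace is $2z\cdot\Omega$, and if this vanishes, the form is a product of two nonzero linear forms.

In the complex case there is, at each time, a vector $u\ne0$ with $[u,x_i,f_i]=0$ for all $i$. Put $\varphi=\varphi_u$.

In the dual case, consider a time at which $w\ne0$, and choose $j,l$ with $[x_j,x_l,w]\ne0$. Define $u\in\mathbb R^3$ by
$$w+\varepsilon u=\frac{(x_j\times f_j)\times(x_l\times f_l)}{[x_j,x_l,w]}.$$
Then $[w+\varepsilon u,x_i,f_i]=0$ for all $i$. Put $\varphi=\varphi_w$.

In both cases, with $\ell(x)=[x,u,w]$, these equations become
$$\ell(x_i)=\varphi(x_i)\qquad\forall i.\tag{25}$$
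It follows that $\ell\ne0$, so $U=(u\ \ w)$ has rank two. In particular, $w$ never vanishes in the complex case.

#### 2) Two lemmas

**Lemma 3.** Suppose that on an interval $f_i=\kappa_ix_i+\rho_iz$ and $f_j=\kappa_jx_j+\rho_jz$, where $z$ and the coefficients are of class $C^1$, with complex or dual values. Put $\theta_i=\dot\rho_i+\kappa_i\rho_i$, and likewise for $j$. Then
$$\Delta_{ij}=[z,x_i,x_j]^2(\rho_i\theta_j-\rho_j\theta_i).$$

*Proof.* Fix a time $t_*$. Multiply $x_i$ by $\exp\int_{t_*}^t\kappa_i$, and likewise for $j$. This leaves $\Delta_{ij}(t_*)$ unchanged and reduces the claim to the case $\kappa_i=\kappa_j=0$.

Put $d=\rho_jx_i-\rho_ix_j$. Then $D\nu=z\times d$ and $Dd=\dot\rho_jx_i-\dot\rho_ix_j$. Since $\nu\cdot d=0$, we have $\nu\times D\nu=-(z\cdot\nu)d$. Hence $\Delta_{ij}=(z\cdot\nu)[z,d,Dd]$. Finally, $d\times Dd=(\rho_i\dot\rho_j-\rho_j\dot\rho_i)\nu$. ∎

**Lemma 4.** Fix a time. Let $U'\in\mathbb C^{3\times2}$, and let $J\in\mathbb C^{2\times2}$ not be a multiple of the identity. Suppose that each index $i$ satisfies one of the following:

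- (a) For some $\kappa_i\in\mathbb C$ and $\alpha_i\in\mathbb C^2$,
$$\Omega\times x_i=\kappa_ix_i+U\alpha_i,\qquad\dot\Omega\times x_i-U'\alpha_i-\kappa_iUJ\alpha_i\in\mathbb Cx_i.$$
- (b) $x_i=Uz'$, where $Jz'=0$ and $U'z'\in\operatorname{range}U$.

Then there is $\Lambda\in\mathbb C^{2\times3}$ such that $\alpha_i=\Lambda x_i$ whenever $\ell(x_i)\ne0$.

*Proof.* Put $k(x)=\ell(\Omega\times x)$. The vector $\ell(x)\,\Omega\times x-k(x)x$ lies in $\ker\ell=\operatorname{range}U$. Write it as $U\alpha(x)$, where $\alpha$ is a pair of quadratic forms. For $z\in\mathbb C^2$, define the cubic form
$$\Psi_z(x)=[x,\,Uz,\,\ell(x)\dot\Omega\times x-U'\alpha(x)]-k(x)\det(z,J\alpha(x)).$$

In case (a), $k(x_i)=\kappa_i\ell(x_i)$ and $\alpha(x_i)=\ell(x_i)\alpha_i$. Since $[x,Uz,Uz']=\ell(x)\det(z,z')$, we obtain
$$\Psi_z(x_i)=\ell(x_i)\,[x_i,\,Uz,\,\dot\Omega\times x_i-U'\alpha_i-\kappa_iUJ\alpha_i]=0.$$

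At any point $x=Uz'$ we have $\alpha(x)=-k(x)z'$, and so
$$\Psi_z(x)=k(x)[Uz',Uz,U'z']+k(x)^2\det(z,Jz').\tag{26}$$
This vanishes in case (b). Thus $\Psi_z$ vanishes at every $x_i$, and therefore identically.

Taking $z'=z$ in (26) gives $k(Uz)^2\det(z,Jz)\equiv0$. The second factor is a nonzero polynomial, so $k$ vanishes on $\ker\ell$. Hence $k=\kappa\ell$ for a constant $\kappa$, and $\Omega^\times-\kappa I=U\Lambda$ for some $\Lambda$. If $\ell(x_i)\ne0$, then (a) holds with $\kappa_i=\kappa$, so $\alpha_i=\Lambda x_i$. ∎

#### 3) Reduction to a plane

Let $u_0=u$ in the complex case and $u_0=w$ in the dual case. Choose an open subinterval on which $w\ne0$ and $u$ can be taken of class $C^1$. In the complex case, this is possible locally where the vectors $x_i\times f_i$ have maximal rank. Shrink the interval until each index $i$ is either *regular*, meaning that $x_i\times u_0$ never vanishes, or *singular*, meaning that it vanishes identically. We verify the hypotheses of Lemma 4.

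*Complex case.* For regular $i$ we have $f_i=\kappa_ix_i+\rho_iu$, with $C^1$ coefficients. At a given time, let $\mathcal S$ be the set of regular $j$ with $\rho_j\ne0$. If $\rho_j=0$, then $\varphi_w(x_j)=[w,x_j,f_j]=0$. Consequently $u$ and the $x_j$ with $j\in\mathcal S$ span $\mathbb C^3$. Otherwise the product of $\varphi_w$ and a nonzero linear form would vanish at every $x_i$.

Let $i$ be singular and $j\in\mathcal S$. After rescaling $x_j$ as in Lemma 3, $Dx_j$ is parallel to $x_i$. Then $D\nu=Dx_i\times x_j$ and $\nu\times D\nu=[x_i,Dx_i,x_j]x_j$, which gives
$$0=\Delta_{ij}=\rho_j\,[x_i,f_i,x_j]\,[u,f_i,x_j].$$
Since $u$ is a nonzero multiple of $x_i$, the vector $x_i\times f_i$ is orthogonal to $u$ and to all $x_j$ with $j\in\mathcal S$. So it is zero, at every time in the interval. The representation $f_i=\kappa_ix_i+\rho_iu$ thus holds for singular $i$ too, with $\rho_i\equiv0$.

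By Lemma 3, the ratio $\theta_j/\rho_j$ is the same for any two indices in $\mathcal S$ whose vectors span different planes with $u$. At least two such planes occur, so the ratio has one value $\sigma$ on $\mathcal S$. Pairing a regular $i\notin\mathcal S$ with an index of $\mathcal S$ in another plane gives $\theta_i=0$. Hence $\dot\rho_i=(\sigma-\kappa_i)\rho_i$ for all $i$.

Now differentiate $\Omega\times x_i=\kappa_ix_i+\rho_iu-w$, using $\dot x_i=-w$:
$$\dot\Omega\times x_i=\dot\kappa_ix_i+\rho_i(\dot u+\sigma u)-(\dot w-\Omega\times w)-\kappa_i(\rho_iu+w).$$
This is (a), with
$$\alpha_i=(\rho_i,-1),\qquad U'=(\dot u+\sigma u\quad\dot w-\Omega\times w),\qquad J=\operatorname{diag}(-1,1).$$

*Dual case.* For regular $i$, equation (25) gives $\Omega\times x_i=\kappa_ix_i+u+\rho_iw$, with real $C^1$ coefficients. Equivalently,
$$f_i=\varepsilon\kappa_ix_i+(1+\varepsilon\rho_i)(w+\varepsilon u).$$
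By Lemma 3, $\dot\rho_i+\kappa_i=\dot\rho_j+\kappa_j$ whenever $[w,x_i,x_j]\ne0$. The $x_i$ span $\mathbb R^3$, so this quantity has one value $\sigma$ for all regular $i$. Differentiation gives
$$\dot\Omega\times x_i=\dot\kappa_ix_i+(\dot u+\sigma w+\Omega\times w)+\rho_i\dot w-2\kappa_iw.$$
This is (a), with
$$\alpha_i=(1,\rho_i),\qquad U'=(\dot u+\sigma w+\Omega\times w\quad\dot w),\qquad J=\begin{pmatrix}0&0\\-2&0\end{pmatrix}.$$
For singular $i$, differentiating $x_i\times w=0$ shows that $\dot w$ is parallel to $w$. So (b) holds with $z'$ a multiple of $e_2$.

*Conclusion in both cases.* Apply Lemma 4 at a time $t_*$. One entry of $\alpha_i$ is a nonzero constant independent of $i$. Taking real parts, we find a real linear form equal to one at every $x_i$ with $\ell(x_i)\ne0$. These landmarks therefore lie in a real plane $\Pi$ that does not contain $c(t_*)$.

Let $\mathcal P=\{i:p_i\in\Pi\}$. These landmarks lie on no conic of $\Pi$. Otherwise the corresponding quadratic form, multiplied by $\ell$, would vanish at every $x_i(t_*)$.

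#### 4) Consequences of the plane

Let $e$ be a unit normal of $\Pi$, oriented so that $h=e\cdot x_i$, $i\in\mathcal P$, is positive at $t_*$. Let $\mathcal J_1\subset\mathcal J$ be the largest open interval around $t_*$ on which $h>0$ and $w\ne0$. Put $n=e/h$, so that $n\cdot x_i=1$ for $i\in\mathcal P$.

On $\mathcal J_1$, no nonzero quadratic form vanishes at all $x_i$ with $i\in\mathcal P$. This has three consequences.

First, (25) gives the identity
$$\varphi(x)\equiv\ell(x)\,(n\cdot x).\tag{27}$$

Second, (25) and (27) give $\ell(x_i)=0$ for $i\notin\mathcal P$. Normalize $\ell$ to unit norm. The cubic form $\ell(x)(e\cdot x)^2$ then has norm bounded below, while its values at all the $x_i/\|x_i\|$ are $O(h^2)$. Applying Assumption 2 to its real and imaginary parts gives
$$0<h_0\le h\le L\quad\text{on }\mathcal J_1.\tag{28}$$

Third, for $z,z'\in\mathbb C^3$,
$$[z,x_i,x_j]\,[z',x_i,x_j]=0\quad\forall i,j\in\mathcal P\qquad\Longrightarrow\qquad z=0\ \text{ or }\ z'=0.\tag{29}$$
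Indeed, for fixed $i$ the product is a quadratic form in $x_j$, so $z\times x_i=0$ or $z'\times x_i=0$. If $z$ and $z'$ were both nonzero, the $x_i$ with $i\in\mathcal P$ could not span $\mathbb R^3$.

#### 5) Contradiction in the dual case

All vectors here are real. Evaluate (27) at some $x\ne0$ with $w\cdot x=\ell(x)=0$. This gives $w\cdot\Omega=0$, and so
$$-(w\cdot x)(\Omega\cdot x)\equiv\ell(x)(n\cdot x).$$
Since $\ell(w)=0$, the form $\ell$ is not a multiple of $w\cdot x$. By unique factorization, $w=se$ for a nonzero scalar function $s$. In particular $\Omega\cdot e=0$.

Put $\psi=\Omega\times e$. For $i\in\mathcal P$ we have $\Omega\times x_i=h\psi-(\psi\cdot x_i)e$, and therefore
$$f_i=\big(1-\varepsilon\,\psi\cdot x_i/s\big)(w+\varepsilon h\psi).$$
Let $\phi=\frac d{dt}(\psi/s)$. We use Lemma 3, together with $\psi\cdot w=0$ and $x_i-x_j=n\times(x_i\times x_j)$. The result is
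$$0=\Delta_{ij}=\varepsilon\,[w,x_i,x_j]^2\,[\phi\times n,x_i,x_j].$$
By (29), $\phi\times n=0$. Also $\phi\cdot n=0$, so $\phi=0$. Since $\|\psi\|=\|\delta\|$ is a nonzero constant, $s$ is constant on $\mathcal J_1$.

With (28), this shows that neither $w$ nor $h$ tends to zero at an endpoint of $\mathcal J_1$. So $\mathcal J_1=\mathcal J$. But then $\dot h=-s$ is a nonzero constant on an unbounded interval, contradicting (28).

#### 6) Contradiction in the complex case

Here $w$ never vanishes, so (28) gives $\mathcal J_1=\mathcal J$. Put $\Gamma=\Omega^\times+wn^\top$, so that $f_i=\Gamma x_i$ for $i\in\mathcal P$.

Identity (27) says that $[u,x,\Gamma x]\equiv0$. Thus $u^\times\Gamma$ is skew-symmetric. It is annihilated on the left by $u^\top$, so it equals $\kappa u^\times$ for a scalar $\kappa$. Hence
$$\Gamma=\kappa I+u\gamma^\top$$
for some $\gamma\in\mathbb C^3$. The matrix $\Gamma$ is not scalar, because its symmetric part is nonzero and has rank at most two. So $\gamma\ne0$.

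The traceless part of $\Gamma^2$ equals $\operatorname{tr}\Gamma-\kappa$ times the traceless part of $\Gamma$. Therefore $\kappa$ is of class $C^1$. After rescaling, the factors $u$ and $\gamma$ of the rank-one matrix $\Gamma-\kappa I$ are locally of class $C^1$ as well.

Put $\gamma'=\dot\gamma-(\gamma\cdot w)n$. For any fixed point $p_*$ of the complexified plane $\Pi_{\mathbb C}$, the vector $x=p_*-c$ satisfies $\frac d{dt}(\gamma\cdot x)=\gamma'\cdot x$. Lemma 3, with $\rho_i=\gamma\cdot x_i$, gives
$$0=\Delta_{ij}=[u,x_i,x_j]^2\,[\gamma\times\gamma',x_i,x_j],\qquad i,j\in\mathcal P.$$
By (29), $\gamma'$ is a multiple of $\gamma$. So $\gamma\cdot x$ solves a scalar linear homogeneous equation, and the set
$$\mathcal L=\{p_*\in\Pi_{\mathbb C}:\gamma\cdot(p_*-c)=0\}$$
does not depend on time.

This set is a line. Otherwise $\gamma$ would be a multiple of $e$, and $\Omega\times d=\kappa d$ would hold for every real $d\perp e$. That forces $\kappa=0$ and $\Omega=0$.

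Let $d$ be a constant direction vector of $\mathcal L$, so that $e\cdot d=\gamma\cdot d=0$. For $p_*\in\mathcal L$ and $x=p_*-c$, we have $\Gamma d=\kappa d$ and $\Gamma x=\kappa x$. That is,
$$\Omega\times d=\kappa d,\qquad\dot x=\Omega\times x-\kappa x,\qquad e\cdot x=h.\tag{30}$$

*Suppose that $d\cdot d\ne0$.* Then $\kappa=0$ and $\Omega$ is a nonzero multiple of $d$. Since $\Omega\cdot\Omega=\delta\cdot\delta$ is constant, $\Omega$ is constant and $\delta\cdot\delta\ne0$. By (30), $\ddot h=-(\delta\cdot\delta)h$. The real continuous function $\ddot h$ is thus bounded away from zero on an unbounded interval. This contradicts (28).

*Suppose that $d\cdot d=0$.* Then $\operatorname{Re}d$ and $\operatorname{Im}d$ form a basis of $e^\perp$, so $\mathcal L$ contains a real point $p_*$. For this point, $\frac d{dt}\|x\|^2=-2\kappa\|x\|^2$, and so $\kappa$ is real. It is also a continuous eigenvalue of $\Omega^\times=R\delta^\times R^\top$, and so it is constant. Since $\|x\|$ is bounded and at least $h_0$, we obtain $\kappa=0$.

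Then $\Omega$ is a nonzero multiple of $d$, so $\operatorname{Im}\Omega$ is nonzero and orthogonal to $e$. The imaginary part of (30) gives $\operatorname{Im}\Omega\times x=0$. Hence $h=e\cdot x=0$, a contradiction.

Thus $\delta=0$ in every case. ∎

### D. Proof of Theorem 3

*Limit trajectories.* Consider a sequence of trajectories satisfying the hypotheses with the same constants. Shift each in time, and place the inertial origin at $p_1$. By Assumption 1, Proposition 1 and the Arzelà–Ascoli theorem, a subsequence converges on compact intervals. The convergence is in $C^2$ for $R$ and $p$, and uniform for $Z_{ij}$ and $W$. The constant parameters converge as well.

The limit satisfies the model, the hypotheses, and the differential equations in (11) and (13). It also satisfies $W\ge0$ and $Wm(b)=0$.

Suppose that the eigenvalue bound is false. Then there are trajectories and times tending to infinity at which the second smallest eigenvalue of $W$ tends to zero. Shifting these times to zero gives a limit trajectory on $\mathbb R$ with $\dim\ker W(0)\ge2$.

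*An invariant subspace.* By (13), $e^{\int\lambda}W$ is nondecreasing, so $\ker W(t)$ can only shrink as $t$ grows. It therefore equals a fixed subspace $K$ on some interval $\mathcal J=(-\infty,\bar t)$, with $\dim K\ge2$ and $m(b)\in K$. For $z\in K$ and $t\in\mathcal J$,
$$0=z^\top\dot Wz=\|Hz\|^2+\sum_k(M_kz)^\top W(M_kz).$$
Hence $H(t)K=0$ and $M_k(t)K\subset K$ on $\mathcal J$.

*A second root.* Fix a time in $\mathcal J$. For $z\in K$, the equation $Gz=0$ gives $z=ES_0z$. So $S_0$ is injective on $K$, and
$$S_0M_kz=S_kz=\bar M_kS_0z.$$
The commutator rows of $H$ now show that $M_1,M_2,M_3$ commute on $K$.

If a complex or dual vector $z$ satisfies $M_kz=\beta_kz$ for all $k$, then $S_kz=\beta_kS_0z$. Induction on the degree gives $z=z_1m(\beta)$. There are two possibilities.

- Some $M_k$ has an eigenvalue other than $b_k$ on the complexification of $K$. Its eigenspace contains a common eigenvector. We obtain $\beta\in\mathbb C^3\setminus\{b\}$ with $m(\beta)$ in the complexification of $K$.
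- Every $M_k-b_kI$ is nilpotent on $K$. These commuting operators then have a common null vector in $K/\mathbb Rm(b)$. Represent it by $z\ne0$ with $z_1=0$, so that $M_kz=b_kz+\delta_km(b)$ for real $\delta_k$. Then $m(b)+\varepsilon z$ is a common eigenvector with eigenvalues $\beta=b+\varepsilon\delta$. It equals $m(\beta)$, and $\delta\ne0$ because $z\ne0$.

In both cases $\beta\ne b$ and $H(t)m(\beta)=0$ for all $t\in\mathcal J$.

*Removing the filter.* We show that $\beta$ satisfies the second condition in (18). Fix $i<j$, and write
$$\nu=\nu_{ij},\qquad D=D_\beta,\qquad\zeta=Z_{ij}\bar m(\beta),\qquad\Delta=[\nu,D\nu,D^2\nu].$$
We know that $[\nu,D\nu,\zeta]=0$. Differentiating and using (23) gives $[\nu,D^2\nu,\zeta]=0$. Cramer's identity then yields $\Delta\zeta=[\zeta,D\nu,D^2\nu]\,\nu$, and so $\Delta\,(\nu\times\zeta)=0$.

Suppose that $\Delta\ne0$ on an interval. Then $\nu\ne0$ there. In the dual case, read the rest of this paragraph modulo $\varepsilon$. We have $\zeta=s\nu$ with $s$ of class $C^1$, and (23) becomes $sD\nu=(1-\lambda s-\dot s)\nu$. The function $s$ cannot vanish identically. On a subinterval, $D\nu$ is therefore parallel to $\nu$, and hence so is $D^2\nu$.

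In the complex case this gives $\Delta=0$. In the dual case, two columns of $\Delta$ are parallel to the first modulo $\varepsilon$, so $\Delta$ is a multiple of $\varepsilon^2=0$. Both conclusions are contradictions, so $\Delta\equiv0$.

By (19), $c$ is not constant on $\mathcal J$. Theorem 2 gives $\beta=b$, a contradiction. This proves the eigenvalue bound.

For $t\ge T_0$, the kernel of $W$ is thus spanned by $m(b)$, whose first entry is one. So $W+e_1e_1^\top$ is invertible and maps $m(b)$ to $e_1$, which is (20). ∎

### E. Proof of Theorem 4

*Item i).* Apply (E1) to the vector $R(t)y_i(t)$. This gives
$$\mu\le TL^2\max_{\tau\in[t,t+T]}\|c(\tau)-c(t)\|^2,$$
so Theorem 3 applies.

Suppose that no common constants $T_o,\mu_o$ exist. Then there are trajectories, windows of length tending to infinity, and unit initial vectors whose output energy on these windows tends to zero. Pass to a limit as in Appendix D. We obtain a trajectory on $[0,\infty)$ satisfying (E1) and (E2), and a nonzero solution of $\dot X'=AX'$ with $CX'\equiv0$.

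For $t\ge T_0$, the limit has $\ker W=\mathbb Rm(b)$, and hence $\ker(WE)=\mathbb R\bar m(b)$. The last block of $C$ therefore gives $X'=\bar m(b)\otimes\xi'$. By (10) and the other blocks of $C$, the vector $\xi'$ solves (6) and has first entry zero.

Let $x_i'$, $v'$ and $g'$ be the landmark, velocity and gravity blocks of $\xi'$ multiplied by $R$, and let $b_a'$ be its last block. With $x_i=p_i-c$, we have
$$\dot x_i'=-v',\qquad\dot v'=g'-Rb_a',\qquad x_i'=s_i(t)x_i,$$
where $g'$ and $b_a'$ are constant and the $s_i$ are scalars.

Put $B=c(t)-c(T_0)$ and $B'=\int_{T_0}^tv'$. For every $i$,
$$B'=\big(s_i(T_0)-s_i(t)\big)x_i(T_0)+s_i(t)B.$$
The vectors $x_i(T_0)$ span $\mathbb R^3$. So $B=0$ implies $B'=0$. If $B\ne0$, then $[B',B,x_i(T_0)]=0$ for all $i$, and so $B'=s(t)B$. Moreover $s(t)=s_i(T_0)$ for every $i$ such that $x_i(T_0)$ is not parallel to $B$.

Given two such times, some $x_i(T_0)$ is parallel to neither value of $B$. Hence $s$ is constant, and $v'=s\dot c$. This gives
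$$s\ddot c-g'+Rb_a'\equiv0.$$
By (E2), $s=0$ and $g'=b_a'=0$. So $v'=0$, and each $x_i'$ is constant and parallel to $Ry_i$. By (E1), $x_i'=0$. Thus $X'=0$, a contradiction.

*Item ii).* We may assume $T'\ge1$. On such windows, a function with a fixed Lipschitz constant and small $L^2$ norm is uniformly small.

Suppose that (E2) fails. Then there are a window of length $T'$ and a unit vector $(s,\alpha,d)$ such that $s\ddot c-\alpha+Rd$ is as small as we wish on the window. Keep $R$ and $b$, and set
$$c'=(1+\tfrac s2)c,\qquad p'=c'-Rp_c,\qquad p_i'=(1+\tfrac s2)p_i,$$
$$g'=g+\tfrac12\alpha,\qquad b_a'=b_a+\tfrac12d.$$
The bearings and the gyro signal are unchanged, and
$$a_m'-a_m=\tfrac12R^\top(s\ddot c-\alpha+Rd).$$
The blocks $p_i^B$, $g^B$ and $b_a$ change by at least $|s|/(2L)$, $\|\alpha\|/2$ and $\|d\|/2$, respectively. So $\|\chi'-\chi\|\ge1/(2L)$.

Suppose that (E1) fails. Then there are a window, an index $i$ and a unit vector $e$ such that $z=Ry_i$ is as close as we wish to $e$ on the window. Since $\ddot z$ is bounded, $\dot z$ is also small. Replace $p_i$ by $p_i+e$, which changes $\chi$ by a vector of norm one.

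With $r=\|p_i-c\|$, the new inertial bearing is $(rz+e)/\|rz+e\|$. This smooth function of $(r,z)$ equals $e$ whenever $z=e$. So the new inertial bearing is close to $e$ and has a small derivative. The changes in $y_i$ and $\dot y_i$ are therefore as small as we wish.

In both cases, $Y=\bar m(b)\otimes(\xi'-\xi)$ has norm at least $1/(2L)$, while $\dot Y-AY$ and $CY$ are arbitrarily small on a window of any prescribed length. By variation of constants, this is incompatible with (1). The same argument applies to $\xi'-\xi$ in the linearization of (5) with no gyro bias perturbation, which proves Remark 3. ∎

### F. Proof of Theorem 5

Let $\epsilon_q=\|\chi(t_q)-\bar\chi(t_q)\|$. Projection on $\mathcal K_q$ is nonexpansive, and the diameter of $\mathcal K_q$ is at most a constant $k_3$. Hence
$$\epsilon_q\le\min\{k_3,\|\tilde X(t_q)\|\}.$$

Take $T^*\le1$ small enough that, on $[t_q,t_{q+1}]$, the predicted state stays in a fixed compact set on which all ranges are at least $1/(2L)$. By Gronwall's inequality, $\|\chi-\bar\chi\|\le k_4\epsilon_q$ on this interval.

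Along any solution of (5), the second derivative of a bearing is a smooth function of the state and of $(\omega_m,\dot\omega_m,a_m)$. The residual $y_i-\bar y_i$ therefore has a second derivative of size $O(\epsilon_q)$. It vanishes at $t_q$.

By (21), $y_i-y_i'$ is this residual minus its linear interpolant. Its size is $O(T_M^2\epsilon_q)$, and the size of its derivative is $O(T_M\epsilon_q)$. The signals used in step 4 thus have an error
$$\eta(t)\le k_5T_M\min\{k_3,\|\tilde X(t_q)\|\},\qquad t\in[t_q,t_{q+1}).$$

Require $k_3k_5T^*\le\eta_0$. The algorithm is then defined for all time and every $\hat X(0)$, and (17) applies by Theorem 4. The locally bounded function $\Theta(t)=\sup_{\tau\le t}e^{\lambda_1\tau}\|\tilde X(\tau)\|$ satisfies
$$\Theta(t)\le k_1\|\tilde X(0)\|+k_1k_5T_Me^{\lambda_1T_M}\Theta(t).$$
Require also $k_1k_5T^*e^{\lambda_1T^*}\le1/2$. Then $\Theta(t)\le2k_1\|\tilde X(0)\|$. Together with $\|\chi(t)-\bar\chi(t)\|\le k_4\|\tilde X(t_q)\|$, this proves the theorem. ∎
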